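\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ld}{\log\det}

\begin{document}

\title{The value of unlabeled data for disjunctions, conjunctions, parities and halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the factor by which knowledge of the marginal distribution reduces the number of labeled examples needed to learn a class. Golovnev, P\'al and Sz\"or\'enyi \cite{gps} asked for this factor for disjunctions, conjunctions, parities and halfspaces in dimension $d$, where it was only known to lie between $\Omega(1)$ and $O(d)$. We show that it equals $1$ for parities and reaches order $d$ for the three other classes. The gain is obtained by estimating clusters from unlabeled data and taking majority votes. For halfspaces we also prove a converse: under every marginal with a density, even a known one, the minimax risk with $n$ labels is of order $\min(1,d/n)$, with absolute constants.
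\end{abstract}

\section{Introduction}

Unlabeled observations are cheap, and one would like to know how many labels they can replace. There are two main approaches to this question. The first postulates a link between the marginal distribution and the labels. Under the cluster assumption of Seeger \cite{seeger}, Rigollet \cite{rig} estimates the connected components of a density level set from the unlabeled sample, and uses the labels only for a majority vote on each component. He compares this method with the ideal case of a known marginal, and separates the risk on the level set from the risk outside it.

The second approach postulates no link. The target is any member of a class $\cH$, and a learner that knows the marginal, as in \cite{bi}, is compared with one that does not. Ben-David, Lu and P\'al \cite{blp} conjectured that the gain is at most a constant factor, and proved it for some classes on the line under smooth marginals. Darnst\"adt, Simon and Sz\"or\'enyi \cite{dss} showed that the factor can grow with the VC dimension. Golovnev, P\'al and Sz\"or\'enyi \cite{gps} proved that it has order $\log d$ for the $d$ coordinate projections on $\{0,1\}^d$. In their Section 6 they ask for its value for (monotone) disjunctions, (monotone) conjunctions and parities on $\{0,1\}^d$, and for halfspaces in $\R^d$. The only bounds they list are $\Omega(1)$ and the bound $O(d)$ taken from \cite{dss}. Later work studies other comparisons between the two settings \cite{gop,dp}. To our knowledge the question has remained open for all four classes.

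We answer it by bringing the method of \cite{rig} to the second setting. For suitable marginals the cluster assumption need not be postulated, because it holds approximately for \emph{every} member of the class. Unlabeled data reveal the clusters and a few votes finish the task, whereas a supervised learner needs of order $d$ times more labels. This gives a linear gain for disjunctions, conjunctions and halfspaces. For parities there is no gain.

For halfspaces our example has atoms and a small target error, and we show that both features are needed. In particular, every distribution with a density is a worst case for learning halfspaces, up to an absolute constant. Lower bounds of order $d/n$ under a known marginal were previously proved for the uniform distribution \cite{long}, for log-concave and nearly log-concave distributions \cite{bl}, and, with a factor depending on $s$ and $d$, for $s$-concave distributions \cite{bz}.

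\medskip
\noindent\emph{Outline of the paper.} Section~\ref{model} describes the model. Section~\ref{known} gives the limits on what a known marginal can achieve. Section~\ref{main} presents the clustered marginals, the algorithm and the linear separation. A discussion follows in Section~\ref{disc}, and all proofs are in Section~\ref{proofs}.

\medskip
\noindent\emph{Notation.} Positive constants $c,C$ may change from line to line. We write $|\rho|$ for the total mass of a measure, $\preceq$ for the order on symmetric matrices and $\Phi$ for the standard normal distribution function. Given a map $x\mapsto a(x)$ into a Euclidean space and a matrix $\Sigma\succeq0$, we put
$$
q_\Sigma=a^\top\Sigma a,\qquad v_\Sigma=\Sigma^{1/2}a/\sqrt{q_\Sigma}\,.
$$
Thus $v_\Sigma(x)$ is a unit vector wherever $q_\Sigma(x)>0$.

\section{The model}\label{model}

Let $\cH$ be a class of $\{0,1\}$-valued functions. We observe $n\ge1$ labeled examples $(X_i,h(X_i))$, where $h\in\cH$ is unknown and the $X_i$ are independent with law $\mu$. A \emph{learner} $\hat g$ turns them into a classifier $\hat g_n$. It may be randomized, and $\hat g_n$ need not belong to $\cH$. Define
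$$
R_n(\hat g,\mu)=\sup_{h\in\cH}\E\,\mu(\hat g_n\ne h),\qquad
R_n^\star(\mu)=\inf_{\hat g}R_n(\hat g,\mu).
$$
The learner in the infimum may depend on $\mu$. Hence no method with $n$ labels has worst-case risk below $R_n^\star(\mu)$, whatever the number $m$ of additional unlabeled examples. Let $n(\hat g,\mu,\varepsilon)$ be the smallest sample size from which $R_n(\hat g,\mu)$ stays at most $\varepsilon$, and define $n^\star(\mu,\varepsilon)$ in the same way from $R_n^\star(\mu)$.

\begin{defin}
The \emph{value of unlabeled data} for $\cH$ is
$$
\mathrm{Val}(\cH)=\inf_{\hat g}\ \sup_{\mu,\varepsilon}\ \frac{n(\hat g,\mu,\varepsilon)}{n^\star(\mu,\varepsilon)}\,.
$$
\end{defin}

A halfspace is a function $\1\{w\cdot x\ge\theta\}$ with $w\in\R^d$, $\theta\in\R$. Our supervised reference for this class is the one-inclusion learner $\hat g^{\rm oi}$ of \cite{hlw}. It does not use $\mu$, and it satisfies
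\begin{equation}\label{oig}
R_n(\hat g^{\rm oi},\mu)\le\frac{\E\,\mathrm{VC}\big(\cH|_{\{X_1,\dots,X_{n+1}\}}\big)}{n+1}\le\frac{d+1}{n+1}\,.
\end{equation}

\section{Results for known marginal distribution}\label{known}

We start with the parities $x\mapsto w\cdot x \bmod 2$, for which the answer is elementary.

\begin{prop}\label{parity}
For parities, the learner that returns a uniformly random consistent parity has risk $R_n^\star(\mu)$ for all $\mu$ and $n$. Hence $\mathrm{Val}(\cH)=1$.
\end{prop}

In the rest of this section $\cH$ is the class of halfspaces. For an arbitrary marginal we split the risk between an affine subspace $\Gamma$ and its complement. The subspace has large mass per dimension and plays the role of the level set in \cite{rig}. Its dimension is small enough for supervised learning, and outside it even a known marginal leaves a constant error rate.

\begin{theorem}\label{arb}
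For every probability measure $\mu$ on $\R^d$ and all $n,N\ge1$,
$$
R_N(\hat g^{\rm oi},\mu)\le10\,R_n^\star(\mu)+\frac{25\,n}{N+1}\,.
$$
In particular, $n(\hat g^{\rm oi},\mu,11\varepsilon)\le(25/\varepsilon)\,n^\star(\mu,\varepsilon)$ for $0<\varepsilon<1$.
\end{theorem}

For continuous marginals the factor $1/\varepsilon$ can be removed. To do so we need a decision boundary that runs through a region of high density and can be tilted there in many directions. The difficulty is that tilting may also flip a much larger mass nearby, whose labels would then reveal the target. The next proposition shows that this can always be avoided. Put
$$
a(x)=(x_1,\dots,x_{d-1},1),\qquad r_u(x)=x_d+u\cdot a(x),\quad u\in\R^d.
$$

\begin{prop}\label{band}
There is an absolute constant $\ell_0$ with the following property. Let $\mu$ have a bounded density with compact support, and let $N\ge2d$. Then there are $u\in\R^d$, $\Sigma\succ0$ and a measure $\rho\le N\mu$ such that, with $s=r_u/\sqrt{q_\Sigma}$,
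$$
N\!\int\e^{-|s|}\ud\mu\le d,\qquad |\rho|\ge\frac d{32},\qquad \rho(|s|>\ell_0)=0,\qquad \int v_\Sigma v_\Sigma^\top\ud\rho\preceq I.
$$
\end{prop}

\begin{theorem}\label{cont}
There is an absolute constant $c>0$ such that the following holds for all $d,n\ge1$. Let $\mu$ give mass zero to every affine hyperplane of $\R^d$. For every learner there is a halfspace $h$ with
$$
\p\Big(\mu(\hat g_n\ne h)\ge c\min(1,d/n)\Big)\ge c .
$$
Consequently,
$$
c^2\min(1,d/n)\le R^\star_n(\mu)\le R_n(\hat g^{\rm oi},\mu)\le2\min(1,d/n).
$$
For $d\ge2$ the lower bound also holds for halfspaces through the origin.
\end{theorem}

No smoothness, moment or shape condition on $\mu$ is involved. For such marginals the conjecture of \cite{blp} thus holds for halfspaces, in expected risk, with a constant that does not depend on the dimension.

\section{Main result}\label{main}

Complementing all coordinates and labels exchanges (monotone) conjunctions and (monotone) disjunctions, so we only treat disjunctions and halfspaces.

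\subsection{Marginals with hidden clusters}

Fix $\gamma\in(0,1)$ and an integer $L$, large in terms of $\gamma$. Put
$$
\cJ=\{2^{L+1},2^{L+2},\dots,2^{2L}\},\qquad k=2^{2L},\qquad Q=k^2,\qquad M=\lceil k/\gamma\rceil .
$$
Let $D$ be the largest multiple of $M$ with $2D+L+Q\le d$. We use $2D$ \emph{main} coordinates arranged in $D$ pairs, $L$ \emph{scale} coordinates indexed by $\cJ$, and $Q$ \emph{counter} coordinates. Any other coordinate is always $0$. A coordinate is \emph{on} if it equals $1$, and $t(x)$ is the number of counter coordinates that are on.

A vector $\pi\in\{0,1\}^D$ selects one member of each pair. The selected coordinates form the cluster $T_1$ and the others form $T_0$. Let $\nu_\pi$ be the law of the following point of $\{0,1\}^d$.
\begin{itemize}
\item Draw $Y\in\{0,1\}$ and $j\in\cJ$ uniformly, and turn on scale coordinate $j$.
\item Draw $I_1,\dots,I_j$ independently and uniformly from $T_Y$, and turn them on.
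\item Turn on each counter coordinate independently with probability $j^2/(2Q)$.
\end{itemize}
By Chebyshev's inequality, $|t-j^2/2|<j$ with probability at least $1/2$ given $j$.

Let $\cZ$ be the set of points that have exactly one scale coordinate on, say $j$, at most $j$ main coordinates on, and $|t-j^2/2|>j$. It does not depend on $\pi$. With $U_\cZ$ the uniform distribution on $\cZ$, define
$$
\mu_\pi=(1-\tau)U_\cZ+\tau\nu_\pi,\qquad
\tau=\begin{cases}1&\text{for disjunctions,}\\ d^{-k-1}&\text{for halfspaces.}\end{cases}
$$

\subsection{Homogeneous regions and majority vote}

We partition the support of $\nu_\pi$ into \emph{cells}. For disjunctions, a cell specifies the cluster $T_Y$ and the values of the scale and counter coordinates.

For a halfspace $h=\1\{w\cdot x\ge\theta\}$ we refine these cells using the labels on $\cZ$. Call two main coordinates \emph{equivalent} if transposing them leaves $h|_\cZ$ unchanged. This is an equivalence relation, since the permutations preserving $h|_\cZ$ form a group. If $i$ and $i'$ are not equivalent, a point of $\cZ$ whose label changes under the transposition shows which of $w_i,w_{i'}$ is larger. Transposing $i$ with an equivalent coordinate in this point shows that the answer depends only on the two classes.

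Thus $h|_\cZ$ determines a listing of each cluster, class by class, with weights increasing from one class to the next. Inside a class we list by index. Cut each listing into $M$ consecutive blocks of equal size. A cell now also specifies how many coordinates are on in each block.

In both cases the number of cells is at most a constant $K$ depending only on $\gamma$. The next proposition is the approximate cluster assumption that we need.

\begin{prop}\label{homog}
Let $L$, and then $d$, be large enough in terms of $\gamma$. For every $\pi$ and every disjunction or halfspace $h$, there is a classifier $g$, constant on each cell, with $\nu_\pi(g\ne h)\le8\gamma$.
\end{prop}

We can therefore follow the three steps of \cite{rig}. The graph in the first step is the one used for disjunctions in \cite{bb}.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\bf Pseudo-Algorithm}
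\begin{enumerate}
\item Discard the unlabeled points that lie in $\cZ$. Join two main coordinates if both are on in some remaining point. Take the connected components as the clusters.
\item Form the cells. For halfspaces, read $h|_\cZ$ from the labeled sample, use it to predict on $\cZ$, and remove $\cZ$ from the cells.
\item Label each cell by a majority vote of the labeled examples in it.
\end{enumerate}
\end{minipage}}
\end{center}

The output is denoted by $\tilde g_{n,m}$. It is set to $0$ if Step 1 does not give two components of size $D$, or if Step 2 lacks a label that it needs.

\begin{theorem}\label{sep}
Let $\cH$ be the class of monotone disjunctions, of disjunctions, or of halfspaces, and fix $\gamma\in(0,1)$. There are $c,C>0$ depending only on $\gamma$ such that, for $d\ge C$:
\begin{itemize}
\item[(i)] If $n\ge C/\tau$ and $m\ge C(d\log d)/\tau$, then $\E\,\mu_\pi(\tilde g_{n,m}\ne h)\le11\gamma\tau$ for all $\pi$ and all $h\in\cH$.
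\item[(ii)] If $n\le cd/\tau$, then every learner satisfies $\max_\pi R_n(\hat g,\mu_\pi)\ge\tau/8$.
\end{itemize}
Taking $\gamma=1/100$ gives $\mathrm{Val}(\cH)=\Omega(d)$. The same is true for conjunctions and monotone conjunctions.
\end{theorem}

This reaches the upper end of the range left open in \cite{gps}. Since $\gamma$ is arbitrary, the separation persists when the supervised learner is allowed any fixed multiple of the target error.

The separation also holds in the $(\varepsilon,\delta)$ formulation of \cite{gps}, with $\varepsilon=\tau/16$ and $\delta=1/16$. For (i), take $\gamma$ small and use Markov's inequality. For (ii), the proof gives $\E\,\nu_\pi(\hat g_n\ne h)\ge1/8$, so this error exceeds $1/16$ with probability at least $1/15$.

\section{Discussion}\label{disc}

The four classes have VC dimension of order $d$, yet they behave in three different ways. Unlabeled data are useless for parities. They save a factor of order $d$ for disjunctions and conjunctions, already at constant accuracy. They save the same factor for halfspaces, even on the Boolean cube, but only under conditions. By Theorem~\ref{arb}, a linear saving that survives a factor $11$ in the error requires $\varepsilon=O(1/d)$. By Theorem~\ref{cont}, it also requires a marginal that charges some hyperplane.

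Our example for halfspaces has $\varepsilon$ of order $d^{-k-1}$ with $k$ large, and we do not know the best exponent. We have not tried to optimize the constants, and the one in Theorem~\ref{cont} is very small. All our results concern noiseless labels. The second question of \cite{gps}, that of finding parameters which determine the gain for a general class, remains open.

\section{Appendix: proofs}\label{proofs}

\subsection{Two lemmas}

Let $\mathrm{ent}$ denote the binary entropy in nats.

\begin{lemma}\label{prior}
Let $G$ be a standard Gaussian vector. Let the target be $h_G(x)=\1\{s(x)+v(x)\cdot G\ge0\}$ on a set $E$, where $\|v(x)\|=1$, and let it not depend on $G$ outside $E$. Let $\rho$ be a measure on $E\cap\{|s|\le\ell\}$ with $\int vv^\top\ud\rho\preceq I$. Then every learner satisfies
$$
\E\,\rho(\hat g_n\ne h_G)\ge\Phi(-\ell-1)\,|\rho|-2n\int_E\mathrm{ent}(\Phi(s))\ud\mu .
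$$
\end{lemma}

\noindent\emph{Proof.} Condition on the data and on the randomness of the learner. Let $\mathrm{KL}$ be the relative entropy of the posterior of $G$ with respect to its prior. Talagrand's transportation inequality \cite{tal} gives a coupling of this posterior with a standard Gaussian $G'$ such that $\E\|G-G'\|^2\le2\,\mathrm{KL}$.

Suppose $|s(x)|\le\ell$ and $|v(x)\cdot(G-G')|<1$. The prediction $0$ is then wrong if $v(x)\cdot G'>\ell+1$, and the prediction $1$ is wrong if $v(x)\cdot G'<-\ell-1$. So the conditional error probability at $x$ is at least $\Phi(-\ell-1)-\E(v(x)\cdot(G-G'))^2$. Its integral against $\rho$ is at least $\Phi(-\ell-1)|\rho|-2\,\mathrm{KL}$.

The mean of $\mathrm{KL}$ is the mutual information between $G$ and the data. This is at most the entropy of the labels given the $X_i$, hence at most $n\int_E\mathrm{ent}(\Phi(s))\ud\mu$. \hfill$\square$

\medskip
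The next lemma produces matrices of the type used in M-estimation of scatter \cite{mar,tyl} and in Forster's transform \cite{for}.

\begin{lemma}\label{scatter}
Let $a$ be a bounded map into $\R^{d'}\setminus\{0\}$ and $\rho$ a finite measure. Let $g$ be bounded and positive $\rho$-a.e., with $\log g\in L^1(\rho)$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\psi(t)=\int_0^t\chi(z)z^{-1}\ud z$ finite. Fix $\beta>0$ and $W\succeq0$. Assume either that $W\succ0$, or that
$$
|\rho|>\beta d',\qquad \psi(t)\ge\log t-1,\qquad \inf_{\|y\|=1}\int\log|y\cdot a|\ud\rho>-\infty .
$$
Then $F(\Sigma)=\int\psi(q_\Sigma/g)\ud\rho+\tr(W\Sigma)-\beta\ld\Sigma$ has a minimizer $\Sigma\succ0$, and
$$
\beta\Sigma^{-1}=W+\int\chi(q_\Sigma/g)\,\frac{aa^\top}{q_\Sigma}\ud\rho .
$$
\end{lemma}

\noindent\emph{Proof.} Since $0\le\psi(t)\le\psi(1)+\log_+t$ and $\chi$ is bounded, $F$ is finite and can be differentiated under the integral. If $W\succ0$, its sublevel sets are compact. In the other case, $F\ge(|\rho|-\beta d')\log\lambda_{\max}(\Sigma)-C$ and $F\ge-\beta\ld\Sigma$, so they are compact again. The equation states that the gradient vanishes. \hfill$\square$

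\subsection{Proof of Proposition~\ref{parity}}

Let $S$ be the span of $X_1,\dots,X_n$ over $\mathbb F_2$. A uniformly random consistent parity is correct on $S$ and takes a uniform value at each point outside $S$. Its risk is therefore $\E\mu(S^c)/2$ for every target. If the target is itself uniform, its value at any point outside $S$ is uniform given the data, so no learner does better.

\subsection{Proof of Theorem~\ref{arb}}

We use a form of the alternative between a heavy subspace and an isotropic position, see \cite{hm}. In this proof $a(x)=(x,1)/\|(x,1)\|$. For $\eta>0$, Lemma~\ref{scatter} with $g=\eta$, $\chi(t)=t/(1+t)$, $W=I$ and $\beta=1$ gives $\Sigma_\eta\preceq I$ with
\begin{equation}\label{ridge}
I-\Sigma_\eta=25n\int\frac{\Sigma_\eta^{1/2}aa^\top\Sigma_\eta^{1/2}}{\eta+q_{\Sigma_\eta}}\ud\mu .
\end{equation}
Let $\Sigma$ be a limit point as $\eta\to0$, and put $V=\ker\Sigma$ and $\Gamma=\{x:a(x)\in V\}$. Multiply \eqref{ridge} by the orthogonal projection onto $V$ and take the trace. The integrand is at most $1$ and tends to $0$ outside $\Gamma$. Hence $\dim V\le25n\,\mu(\Gamma)\le25n$. Keeping only the integral over $\Gamma^c$ in \eqref{ridge} gives in the limit
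$$
25n\int_{\Gamma^c}v_\Sigma v_\Sigma^\top\ud\mu\preceq I .
$$

The halfspace $\1\{a\cdot\Sigma^{1/2}G\ge0\}$ equals $1$ on $\Gamma$. Apply Lemma~\ref{prior} with $E=\Gamma^c$, $s=\ell=0$ and $\rho=25n\,\mu|_{\Gamma^c}$. We get
$$
R_n^\star(\mu)\ge\Big(\Phi(-1)-\frac{2\log2}{25}\Big)\mu(\Gamma^c)\ge\frac{\mu(\Gamma^c)}{10}.
$$
If halfspaces shatter a set, its image under $a$ is linearly independent. The VC dimension in \eqref{oig} is thus at most $\dim V$ plus the number of sample points outside $\Gamma$. Hence $R_N(\hat g^{\rm oi},\mu)\le25n/(N+1)+\mu(\Gamma^c)$, and the theorem follows.

\subsection{Proof of Proposition~\ref{band}}

We choose a boundary that nearly maximizes a score for the density around it. If too much mass lay nearby, moving the boundary into that mass would raise the score above its supremum.

Write $\bar\mu=N\mu$. The density is bounded with compact support, so $\int\log(1+\|a\|^2/r_u^2)\ud\bar\mu$ is bounded uniformly in $u$. The integral $\int\log_+(1/|y\cdot a|)\ud\bar\mu$ is bounded uniformly over unit vectors $y$. Indeed, either $(y_1,\dots,y_{d-1})$ is bounded away from $0$, or $|y\cdot a|\ge1/2$ on the support. These facts justify the uses of Lemma~\ref{scatter} below. We also use Jensen's inequality in the form
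\begin{equation}\label{jensen}
\log(v^\top Rv)\ge v^\top(\log R)\,v,\qquad \|v\|=1,\ R\succ0 .
\end{equation}
We abbreviate $q_{\Sigma_i},v_{\Sigma_i}$ to $q_i,v_i$.

\medskip
\noindent\emph{Step 1: choice of the boundary.} Let $\chi_0(t)=(1-1/t)_+$. The associated function $\psi_0$ vanishes on $[0,1]$ and equals $\log t+1/t-1$ beyond. Hence
\begin{equation}\label{psi}
\log(1+t)-2\le\psi_0(t)\le\chi_0(t)\log t .
\end{equation}
For $u\in\R^d$ and $B\succ0$ define
$$
\Psi(u,B)=\min_{\Sigma\succ0}\Big\{\int\psi_0\Big(\frac{q_\Sigma}{r_u^2+q_B}\Big)\ud\bar\mu-\ld\Sigma\Big\}+\frac12\ld B .
$$
Taking $\Sigma=I+B$ gives $\Psi(u,B)\le\int\log(1+\|a\|^2/r_u^2)\ud\bar\mu$. So $\Psi^\star=\sup\Psi$ is finite. Fix $(u,B)$ with $\Psi(u,B)\ge\Psi^\star-d$, and write $r=r_u$.

Let $\Sigma_*$ attain the minimum and put $\omega=\chi_0\big(q_*/(r^2+q_B)\big)\bar\mu$. By Lemma~\ref{scatter}, $\int v_*v_*^\top\ud\omega=I$, and so $|\omega|=d$. By \eqref{jensen} with $R=\Sigma_*^{-1/2}\Sigma\Sigma_*^{-1/2}$, the matrix $\Sigma_*$ minimizes $\int\log q_\Sigma\ud\omega-\ld\Sigma$.

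Next let $\Sigma_0$ minimize $\int\log(r^2+q_\Sigma)\ud\omega-\frac12\ld\Sigma$. Lemma~\ref{scatter} applies with $g=r^2$, $\chi(t)=t/(1+t)$, $W=0$ and $\beta=1/2$, and gives
\begin{equation}\label{s0}
\int\frac{aa^\top}{r^2+q_0}\ud\omega=\frac12\Sigma_0^{-1}.
\end{equation}
The upper bound in \eqref{psi} and these two minimizing properties yield, for all $\Sigma\succ0$,
\begin{equation}\label{star}
\int\log\frac{q_\Sigma}{r^2+q_0}\ud\omega-\ld\Sigma+\frac12\ld\Sigma_0\ge\Psi^\star-d .
\end{equation}

\medskip
\noindent\emph{Step 2: reduction to a bound on shells.} Apply Lemma~\ref{scatter} to $\bar\mu$ with $g=r^2$, $\chi(t)=\exp(-t^{-1/2})$, $W=\Sigma_0^{-1}$ and $\beta=1$. We obtain $\Sigma_1$ such that, with $s=r/\sqrt{q_1}$ and $\omega_1=\e^{-|s|}\bar\mu$,
$$
\Sigma_1^{-1}=\Sigma_0^{-1}+\int\frac{aa^\top}{q_1}\ud\omega_1 .
$$
Therefore
$$
\Sigma_1\preceq\Sigma_0,\qquad \int v_1v_1^\top\ud\omega_1\preceq I,\qquad |\omega_1|+\tr(\Sigma_1\Sigma_0^{-1})=d .
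$$
We take $\Sigma=\Sigma_1$ in the proposition, so its first assertion holds. In Steps 3 to 5 we prove that, for a large absolute constant $\ell_0$,
\begin{equation}\label{shell}
\omega_1(\ell<|s|\le2\ell)<2d/\sqrt\ell\qquad\text{for all }\ell\ge\ell_0 .
\end{equation}
Summing over $\ell=2^i\ell_0$, $i\ge0$, then gives $\omega_1(|s|>\ell_0)\le d/4$. If $|\omega_1|\ge d/2$, we take for $\rho$ the restriction of $\omega_1$ to $\{|s|\le\ell_0\}$.

Otherwise $\tr(\Sigma_1\Sigma_0^{-1})\ge d/2$, and \eqref{s0} gives $\int q_1/(r^2+q_0)\ud\omega\ge d/4$. The integrand is at most $1$, so $E=\{8q_1\ge r^2+q_0\}$ has $\omega(E)\ge d/8$. On $E$ we have $s^2\le8$. By \eqref{s0}, $\int_Eaa^\top q_1^{-1}\ud\omega\preceq4\Sigma_0^{-1}\preceq4\Sigma_1^{-1}$. So $\rho=\frac14\omega|_E$ has the required properties.

\medskip
\noindent\emph{Step 3: moving into a heavy shell.} Suppose that \eqref{shell} fails at some $\ell\ge\ell_0$. The set $\{\mathrm d\omega/\mathrm d\bar\mu>1/2\}$ has $\bar\mu$-mass at most $2d$, so its part in the shell has $\omega_1$-mass at most $2d\e^{-\ell}$. Let $\rho_1$ be the restriction of $\omega_1$ to the rest of the shell. Then
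\begin{equation}\label{room}
|\rho_1|=fd\ \text{ with }\ \ell^{-1/2}\le f\le1,\qquad \omega+\tfrac12\e^\ell\rho_1\le\bar\mu .
\end{equation}

Put $\eta=\e^{-\ell/2}$ and $\sigma=80\ell$. Let $\varphi$ be the convex function with $\varphi''(t)=(2/\eta)(1-|t|/\eta)_+$ and $\varphi(t)=|t|$ for $|t|\ge\eta$. Note that $\varphi(t)\ge|t|$ for all $t$. Define
$$
\Theta(z)=\sigma\int\varphi(s+v_1\cdot z)\ud\rho_1,\qquad z\in\R^d .
$$
We have $\Theta(0)\le2\sigma\ell fd$ and, by the Cauchy--Schwarz inequality, $\|\nabla\Theta\|\le\sigma\sqrt d$.

Draw $\xi\sim\mathcal N(0,\sigma^2I)$ and let $z$ minimize $\Theta(z)+\frac12\|z-\xi\|^2$. Then $\xi-z=\nabla\Theta(z)$, and the Jacobian of $\xi\mapsto\xi-z$ is $J=\nabla^2\Theta(z)(I+\nabla^2\Theta(z))^{-1}$. Gaussian integration by parts \cite{stein} and convexity give
\begin{align*}
\sigma^2\,\E\tr J=\E[\xi\cdot\nabla\Theta(z)]
&\ge\E\big[\|\xi-z\|^2+\Theta(z)\big]-\Theta(0)\\
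&\ge\int\E\big[(v_1\cdot(\xi-z))^2+\sigma|s+v_1\cdot z|\big]\ud\rho_1-2\sigma\ell fd .
\end{align*}
The last bracket is at least $\sigma^2/4$ when $|s+v_1\cdot\xi|\ge\sigma$, which has probability at least $0.3$. Hence $\E\tr J\ge fd/20$. Also $\E\|z\|^2\le4\sigma^2d$. So we can fix $\xi$ with
$$
\tr J-f\|z\|^2/(160\sigma^2)\ge fd/40 .
$$
Since $0\preceq J\preceq I$, this has two consequences. First, $\|z\|^2\le160\sigma^2d/f\le\ell^3d$. Second, $J$, and hence $\nabla^2\Theta(z)$, has $\kappa\ge fd/80$ eigenvalues that are at least $f/80$.

Put $u'=u+\Sigma_1^{1/2}z$ and $r'=r_{u'}=\sqrt{q_1}\,(s+v_1\cdot z)$. Let $\rho'$ be the restriction of $\frac12\e^\ell\rho_1$ to $\{r'^2\le\eta^2q_1\}$. Then $2\eta^2|\rho'|\le d$, and
$$
M'=\int v_1v_1^\top\ud\rho'\succeq\frac{\e^{\ell}\eta}{4\sigma}\nabla^2\Theta(z).
$$
For $\ell_0$ large, $M'$ therefore has $\kappa$ eigenvalues that are at least $\e^{\ell/3}$.

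\medskip
\noindent\emph{Step 4: a smaller matrix at the new boundary.} Apply Lemma~\ref{scatter} to $\rho'$ with $g=\eta^2q_1$, $\chi=\chi_0$, $W=\Sigma_0^{-1}$ and $\beta=1$. We obtain $\Sigma_2$ with
\begin{equation}\label{s2}
\Sigma_2^{-1}=\Sigma_0^{-1}+\int\frac{aa^\top}{q_2}\ud\omega',\qquad \omega'=\chi_0\Big(\frac{q_2}{\eta^2q_1}\Big)\rho' .
\end{equation}
Thus $\Sigma_2\preceq\Sigma_0$, $|\omega'|\le d$, and $r'^2\le q_2$ holds $\omega'$-a.e. We bound $\Delta=\ld\Sigma_0-\ld\Sigma_2$ from below.

Let $S=(I+\Sigma_1^{1/2}\Sigma_2^{-1}\Sigma_1^{1/2})^{-1}$. We have $v_1^\top Sv_1\le\min(1,q_2/q_1)$, and $\chi_0\ge1/2$ on $[2,\infty)$. Hence
$$
\tr(SM')\le2\eta^2|\rho'|+\rho'(q_2>2\eta^2q_1)\le d+2|\omega'|\le3d .
$$
So the $\kappa$ smallest eigenvalues of $S$ have sum at most $3d\e^{-\ell/3}$, and the others are at most $1$. By the arithmetic-geometric mean inequality, for $\ell_0$ large,
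$$
\ld S^{-1}\ge\kappa\log\frac{\kappa\,\e^{\ell/3}}{3d}\ge\frac{\kappa\ell}4\ge\frac{d\sqrt\ell}{320}.
$$
On the other hand, $\det S^{-1}=\det(\Sigma_1+\Sigma_2)/\det\Sigma_2\le2^d\e^{\Delta}$. Therefore
\begin{equation}\label{delta}
\Delta\ge d\sqrt\ell/320-d .
\end{equation}

\medskip
\noindent\emph{Step 5: the score increases.} Fix any $\Sigma\succ0$. By \eqref{room}, $\omega+\omega'\le\bar\mu$. Using \eqref{psi}, the bound $q_2\le q_0$, and $r'^2\le q_2$ for $\omega'$, we get
\begin{equation}\label{split}
\int\psi_0\Big(\frac{q_\Sigma}{r'^2+q_2}\Big)\ud\bar\mu\ge A_1+A_2-5d,
\end{equation}
where
$$
A_1=\int\log\Big(1+\frac{q_\Sigma}{r'^2+q_0}\Big)\ud\omega,\qquad
A_2=\int\log\Big(1+\frac{q_\Sigma}{q_2}\Big)\ud\omega' .
$$

For $A_1$, put $\lambda=2+2(a\cdot(u'-u))^2/(r^2+q_0)$. Then $r'^2+q_0\le\lambda(r^2+q_0)$, so the integrand of $A_1$ is at least $\log\big(q_{\Sigma+\Sigma_0}/(r^2+q_0)\big)-\log\lambda$. By \eqref{s0} and $\Sigma_1\preceq\Sigma_0$, we have $\int\lambda\ud\omega\le2d+\|z\|^2\le d(2+\ell^3)$. Jensen's inequality and \eqref{star} at $\Sigma+\Sigma_0$ now give
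\begin{equation}\label{A1}
A_1\ge\Psi^\star-d+\ld(\Sigma+\Sigma_0)-\tfrac12\ld\Sigma_0-d\log(2+\ell^3).
\end{equation}

For $A_2$, put $P=\Sigma_2^{1/2}\Sigma_0^{-1}\Sigma_2^{1/2}\preceq I$ and $R=\Sigma_2^{-1/2}\Sigma\Sigma_2^{-1/2}$. By \eqref{s2}, $\int v_2v_2^\top\ud\omega'=I-P$. So \eqref{jensen} gives $A_2\ge\tr\big((I-P)\log(I+R)\big)$. Moreover,
\begin{align*}
\tr\big(P\log(I+R)\big)&=\int_0^1\tr\big(P(R^{-1}+tI)^{-1}\big)\ud t\\
&\le\int_0^1\tr\big(P(R^{-1}+tP)^{-1}\big)\ud t=\ld(I+PR).
\end{align*}
Since $\det(I+PR)=\det(\Sigma+\Sigma_0)/\det\Sigma_0$ and $\det(I+R)\ge\det\Sigma/\det\Sigma_2$, we find
\begin{equation}\label{A2}
A_2\ge\Delta+\ld\Sigma-\ld(\Sigma+\Sigma_0).
\end{equation}

Insert \eqref{A1} and \eqref{A2} in \eqref{split}. As $\Sigma$ was arbitrary,
$$
\Psi(u',\Sigma_2)\ge\Psi^\star+\Delta/2-d\big(6+\log(2+\ell^3)\big).
$$
By \eqref{delta} this exceeds $\Psi^\star$ when $\ell_0$ is large, a contradiction. All the conditions imposed on $\ell_0$ were numerical. This proves \eqref{shell} and the proposition.

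\subsection{Proof of Theorem~\ref{cont}}

Assume first that $\mu$ has a bounded density with compact support. Put $p=\Phi(-\ell_0-1)$ and apply Proposition~\ref{band} with $N=\max(2d,768n/p)$. Take as target the halfspace
$$
h_G=\1\{r_{u+\Sigma^{1/2}G}\ge0\}=\1\{s+v_\Sigma\cdot G\ge0\}.
$$
We have $\mathrm{ent}(\Phi(s))\le2\sqrt{\Phi(-|s|)}\le2\e^{-s^2/4}\le6\e^{-|s|}$. So Lemma~\ref{prior} gives
$$
\E\,\rho(\hat g_n\ne h_G)\ge p|\rho|-12nd/N\ge p|\rho|/2 .
$$
The random variable on the left is at most $|\rho|$, so it is at least $p|\rho|/4$ with probability at least $p/4$. On this event $\mu(\hat g_n\ne h_G)\ge pd/(128N)$. Fixing a suitable value of $G$ proves the claim.

For general $\mu$, let $X\sim\mu$ and $X'=X\1\{\|X\|\le1/t\}+tU$, with $U$ independent and uniform in the unit ball. The law $\mu'$ of $X'$ has a bounded density with compact support. We claim that $\delta=\sup_h\p(h(X)\ne h(X'))$ tends to $0$ with $t$. Otherwise there would be slabs of vanishing width with mass bounded below. By tightness a subsequence of them would converge to a hyperplane of positive mass.

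From a learner $\hat g$ for $\mu$ we build a learner $\hat g'$ for $\mu'$. Replace each $X_i'$ by a draw from the law of $X$ given $X'=X_i'$, keep its label, and run $\hat g$. Let $\hat g_n'(x')$ be the more likely value of $\hat g_n(X)$ given $X'=x'$. Then
$$
\mu'(\hat g_n'\ne h)\le2\big(\mu(\hat g_n\ne h)+\delta\big).
$$
Except with probability $n\delta$, the input of $\hat g$ coincides with a correctly labeled sample from $\mu$. For $t$ small, the bound for $\mu'$ therefore implies the bound for $\mu$ with $c/4$ in place of $c$. The upper bound is \eqref{oig}.

For halfspaces through the origin, use the same reduction with $X'=(X^{(1)},\dots,X^{(d-1)})/X^{(d)}$, where the $X^{(i)}$ are the coordinates of $X$. The law of $X'$ charges no hyperplane of $\R^{d-1}$. After flipping labels and predictions when $X^{(d)}<0$, affine halfspaces in $X'$ agree almost surely with halfspaces through the origin in $X$.

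\subsection{Proof of Proposition~\ref{homog}}

\noindent\emph{Disjunctions.} The argument rests on the fact that only a few dyadic sizes can be critical for a given set, as in \cite{ablp}. Literals on non-main coordinates are constant on each cell, so it suffices to approximate the disjunction of the main literals. If one of these is negated, that disjunction equals $1$ except with probability $k/D$. Otherwise let $\alpha$ be the fraction of $T_Y$ that it contains. Given $(Y,j)$, it equals $1$ with probability at most $\alpha j$, and $0$ with probability at most $\e^{-\alpha j}\le1/(\alpha j)$. Since $\sum_{j\in\cJ}\min(\alpha j,1/(\alpha j))\le4$, a function of $(Y,j)$ predicts it with error at most $4/L$.

\medskip
\noindent\emph{Halfspaces.} Let $V$ be the total weight of the counter coordinates that are on, and let $\theta_j$ be $\theta$ minus the weight of scale coordinate $j$. Put
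$$
F=\1\Big\{\sum_{i\le j}w_{I_i}+V\ge\theta_j\Big\}.
$$
Then $F=h(X)$ unless two of the $I_i$ coincide, which has probability at most $k^2/D$. Independently for each $i$, draw $I_i'$ uniformly among the elements of $T_Y$ equivalent to $I_i$. Define $F'$ from the $I_i'$ in the same way. We claim that
\begin{equation}\label{resample}
\p(F\ne F')\le3\gamma .
\end{equation}

We first deduce the proposition. Permute the weights inside each class of each cluster so that they are nondecreasing along the listing, and let $F^*$ be defined with these weights. Given $Y$, $j$, the counter and the classes of the $I_i$, the variables $F$ and $F^*$ have the same law, and $F'$ is an independent copy of $F$. Since $\min(p,1-p)\le2p(1-p)$, each of $F,F^*$ differs from the more likely conditional value with probability at most $3\gamma$. Hence $\p(F\ne F^*)\le6\gamma$.

Given $Y$, $j$ and the counter, $F^*$ is a symmetric nondecreasing function of the positions of $I_1,\dots,I_j$ in the listing. The blocks divide these positions into $M^j$ equally likely boxes. By monotonicity, each diagonal in direction $(1,\dots,1)$ contains at most one box on which $F^*$ is not constant. There are at most $jM^{j-1}$ diagonals, so such boxes have probability at most $k/M\le\gamma$. On the other boxes, $F^*$ depends only on the number of indices in each block. This gives $g$ with error at most $7\gamma+k^2/D\le8\gamma$.

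To prove \eqref{resample}, condition on $Y$. The variables $\xi_i=w_{I_i}-w_{I_i'}$ are i.i.d.\ and symmetric, with a law that does not depend on $j$. Let $\bar w$ be a median of the absolute values of the counter weights. There is a set $A$ of at least $Q/4$ counter coordinates whose weights lie all in $[0,\bar w]$ or all in $[-\bar w,0]$.

Given $j$, let $E_j$ be the event that the sets $\{I_i,I_i'\}$ are pairwise disjoint, and that $A$ has at least $2j+1$ coordinates on and at least $2j+1$ off. Both counts are binomial with mean at least $j^2/8$. Hence $\p(E_j^c)\le\gamma$ when $L$, and then $d$, are large. We show that
\begin{equation}\label{range}
0<\sum_{i\le j}|\xi_i|\le5j\bar w\qquad\text{on }E_j\cap\{F\ne F'\}.
\end{equation}
Consider the points obtained by choosing either $I_i$ or $I_i'$ for each $i$, with a common counter pattern. Their labels are not all equal exactly when the weight of the pattern lies in a certain interval of length $\sum_i|\xi_i|$. The actual weight $V$ lies in this interval. A pattern with $|t-j^2/2|>j$ has weight outside it, because the points then belong to $\cZ$ and differ by transpositions of equivalent coordinates. So the actual pattern has $|t-j^2/2|\le j$. Turning on, or turning off, $2j+1$ coordinates of $A$ thus gives two patterns with weights outside the interval. These weights lie on opposite sides of $V$, within $(2j+1)\bar w$ of it. This proves \eqref{range}.

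Let $p_j=\p(F\ne F'\mid Y,j)$. If $p_j<2\gamma$ for all $j$ we are done. Otherwise let $j_*$ be the largest $j$ with $p_j\ge2\gamma$. By \eqref{range} we have $\bar w>0$, and we rescale so that $\bar w=1$. Then $\p(\sum_{i\le j_*}|\xi_i|\le5j_*)\ge\gamma$. Put $\zeta=\min(|\xi_1|,j_*)$. Since $1-\e^{-x}\ge\min(x,1)/2$ for $x\ge0$,
$$
\gamma\e^{-5}\le\big(\E\,\e^{-|\xi_1|/j_*}\big)^{j_*}\le\e^{-\E\zeta/2}.
$$
So $\E\zeta\le b$, where $b=10+2\log(1/\gamma)$. For $j\le j_*$, truncating the $\xi_i$ at $j$ and using symmetry gives
$$
b_j:=\E\min\Big(1,\frac1{j^2}\Big(\sum_{i\le j}\xi_i\Big)^2\Big)\le\E\min(j,\zeta^2/j).
$$
Summing two geometric series yields $\sum_{j\in\cJ,\,j\le j_*}b_j\le4\E\zeta\le4b$.

Finally, write $\mathcal Q(U,\lambda)=\sup_z\p(z\le U\le z+\lambda)$. The Kolmogorov--Rogozin inequality \cite{rog} states that, for independent $U_i$ and $\lambda\ge1/2$,
$$
\mathcal Q\Big(\sum_iU_i,\lambda\Big)\le C\lambda\Big(\sum_i\big(1-\mathcal Q(U_i,1/2)\big)\Big)^{-1/2}
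$$
with $C$ absolute. At least $Q/2$ counter weights have absolute value at least $1$, and each contributes $j^2/(2Q)$ to the last sum. So $\mathcal Q(V,\lambda)\le C(\lambda+1)/j$ for all $\lambda\ge0$. Given the indices, $F\ne F'$ requires $V$ to lie in a fixed interval of length $|\sum_i\xi_i|$. Hence $p_j\le C(\sqrt{b_j}+1/j)$ for $j\le j_*$. By the Cauchy--Schwarz inequality,
$$
\frac1L\sum_{j\in\cJ}p_j\le2\gamma+C\sqrt{4b/L}+C2^{-L}\le3\gamma
$$
for $L$ large in terms of $\gamma$ only. This is \eqref{resample}.

\subsection{Proof of Theorem~\ref{sep}}

\noindent\emph{Part (i).} Points outside $\cZ$ come from $\nu_\pi$, so no edge joins $T_0$ to $T_1$. Fix $S\subset T_y$ with $|S|=i\le D/2$. The probability that a given unlabeled point is kept and joins $S$ to $T_y\setminus S$ through $(I_1,I_2)$ is at least
$$
\frac\tau4\cdot\frac{2i}D\Big(1-\frac iD\Big)\ge\frac{\tau i}{4D}.
$$
So Step 1 fails to return $\{T_0,T_1\}$ with probability at most $2\sum_{i\ge1}(D\e^{-m\tau/(4D)})^i$. This is at most $\gamma\tau$ for $m\ge C(d\log d)/\tau$.

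For halfspaces we have $|\cZ|\le L2^Qd^k$ and $n\ge d^{k+1}$. Some point of $\cZ$ is missing from the labeled sample with probability at most $|\cZ|\e^{-n/(2|\cZ|)}$, which is at most $\gamma\tau$ for $d$ large.

Outside these two events, $\tilde g_{n,m}$ coincides with the rule that votes on the true cells $E_1,E_2,\dots$ and, for halfspaces, is exact on $\cZ$. These cells are nonrandom and have total mass at most $\tau$. Put
$$
Z_l=\frac1n\sum_{i\le n}(2h(X_i)-1)\1\{X_i\in E_l\}.
$$
On $E_l$ the vote loses $|\E Z_l|$ against the best constant if it chooses the wrong sign, and nothing otherwise. The loss is thus at most $|Z_l-\E Z_l|$, whose mean is at most $\sqrt{\mu_\pi(E_l)/n}$. The sum over the cells is at most $\sqrt{K\tau/n}\le\gamma\tau$ for $n\ge K/(\gamma^2\tau)$. By Proposition~\ref{homog}, the best constants have total error at most $8\gamma\tau$. The four terms add up to $11\gamma\tau$.

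\medskip
\noindent\emph{Part (ii).} Draw $\pi$ uniformly. For disjunctions take the target $h_\pi(x)=\bigvee_{i\in T_1}x_i$. For halfspaces take
$$
h_\pi(x)=\1\Big\{\sum_{i\in T_1}x_i-\sum_{i\in T_0}x_i+t(x)-j^2/2\ge0\Big\},
$$
where $-j^2/2$ is the weight of scale coordinate $j$. On $\cZ$ this halfspace does not depend on $\pi$.

Generate each point from $\nu_\pi$ by drawing $j$ pairs uniformly and turning on their members in $T_Y$. The labeled sample then depends on $\pi$ only through the pairs drawn for its points from $\nu_\pi$. The expected number of these pairs is at most $n\tau k$.

Draw a test point from $\nu_\pi$. Let $E$ be the event that its pairs are distinct, that none of them was drawn for the sample, and that $|t-j^2/2|<j$. For $n\le cd/\tau$ and $d\ge C$,
$$
\p(E)\ge\frac12-\frac{(n\tau+1)k^2}D\ge\frac14 .
$$
On $E$ the label of the test point is its variable $Y$. The point shows only the bits $\pi_i+Y\bmod2$ for its own pairs $i$. These $\pi_i$ are uniform and independent of the sample, so $Y$ is uniform given $E$, the sample and the test point. Hence $\E\,\nu_\pi(\hat g_n\ne h_\pi)\ge1/8$ on average over $\pi$, and so for some $\pi$. Since $\mu_\pi\ge\tau\nu_\pi$, the theorem is proved.

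\end{document}
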